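\documentclass[a4paper,12pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{reftheorem}{Theorem}
\renewcommand{\thereftheorem}{\Alph{reftheorem}}
\newtheorem{refconjecture}[reftheorem]{Conjecture}
\newtheorem{claim}{Claim}[section]
\newtheorem{fact}{Fact}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{The minimum degree condition\\ for the existence of a zero-sum cycle\\ in a weighted graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Diwan (2024) showed that if the vertices and edges of a graph of minimum degree at least $2k-1$ are weighted by an abelian group of order $k$, then some cycle has weight zero. He conjectured that minimum degree $k+1$ is enough. We prove this conjecture for all sufficiently large $k$. The bound is best possible for cyclic groups.

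\medskip\noindent
\textit{Keywords}: Cycle length, Zero-sum cycle, Weighted graph, Minimum degree\\
\textit{AMS Subject Classification}: 05C38, 05C22, 05C35
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. We write $\delta(G)$ for the minimum degree of a graph $G$, and $\Z_k$ for $\Z/k\Z$.

The following theorem was conjectured by Thomassen \cite{T83} in 1983.

\begin{reftheorem}[Gao, Huo, Liu, Ma \cite{GHLM}]
If $\delta(G)\ge k+1$, then $G$ has cycles of all even lengths modulo $k$.
\end{reftheorem}

Its proof finds $k$ paths between two given vertices whose lengths form an arithmetic progression. Chiba, Ota and Yamashita \cite{COY} showed that such paths still exist when one further vertex has small degree. For the residue zero, Luo, Ma and Zhao \cite{LMZ} lowered the degree to $k$ for $k\ge6$, as Dean had conjectured.

These progressions disappear when the edges have arbitrary lengths, and it is natural to ask whether the degree condition survives. Let $\Gamma$ be an abelian group of order $k$. A graph is \emph{$\Gamma$-weighted} if each vertex and each edge has a weight in $\Gamma$. A \emph{zero cycle} is a cycle whose vertex and edge weights add up to $0$. The analogous problem for complete digraphs was raised by Alon and Krivelevich \cite{AK}; the sharp bound for groups of odd order is in \cite{CGHS}. For undirected graphs, Diwan proved the following theorem and made the following conjecture.

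\begin{reftheorem}[Diwan \cite{D}]\label{thm:diwan}
For $k\ge2$, every $\Gamma$-weighted graph $G$ with $\delta(G)\ge 2k-1$ has a zero cycle.
\end{reftheorem}

\begin{refconjecture}[Diwan \cite{D}]\label{conj}
Every $\Gamma$-weighted graph $G$ with $\delta(G)\ge k+1$ has a zero cycle.
\end{refconjecture}

As noted in \cite{D}, degree $k$ is not enough for $\Gamma=\Z_k$. Join $K_{k-1}$ completely to a tree with at least two vertices. Give weight $1$ to the vertices of $K_{k-1}$ and weight $0$ to everything else. The minimum degree is $k$, and every cycle has weight between $1$ and $k-1$.

We prove Conjecture~\ref{conj} for all but finitely many groups.

\begin{theorem}\label{thm:main}
There is a constant $k_1$ with the following property. If $\Gamma$ is an abelian group of order $k\ge k_1$, then every $\Gamma$-weighted graph $G$ with $\delta(G)\ge k+1$ has a zero cycle.
\end{theorem}

For example, when $k\ge k_1$, every subdivision of a graph of minimum degree at least $k+1$ has a cycle of length divisible by $k$. The theorem also determines the extremal number.

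\begin{corollary}\label{cor}
For $n>k\ge k_1$, the maximum number of edges in a $\Z_k$-weighted graph of order $n$ with no zero cycle is $kn-\binom{k+1}{2}$.
\end{corollary}

Our proof uses compactness and the regularity lemma, so it gives no explicit value of $k_1$, and it does not settle the conjecture for small groups.

In Section~\ref{sec:pre}, we state an inductive form of Theorem~\ref{thm:main} (Theorem~\ref{thm:ind}) and introduce frames, which let us enlarge a set of cycle weights at a bounded cost in degree. In Section~\ref{sec:proof}, we show that in a counterexample the group is cyclic and the graph contains an almost complete or almost complete bipartite core with prescribed weights. An exact count then gives a zero cycle. Theorem~\ref{thm:main} and Corollary~\ref{cor} are deduced at the end of that section.

\section{Preliminaries}\label{sec:pre}

\subsection{An inductive form of the theorem}

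Let $f(\Gamma)$ be the least $d$ such that every $\Gamma$-weighted graph of minimum degree at least $d$ has a zero cycle. By Theorem~\ref{thm:diwan}, $f(\Gamma)\le2|\Gamma|$; this also holds for the trivial group.

\begin{theorem}\label{thm:ind}
There is a constant $k_0$ with the following property. Suppose that $|\Gamma|=k\ge k_0$, that $d\ge k+1$ is an integer, and that $d\ge1.2f(H)$ for every proper subgroup $H$ of $\Gamma$. Then $f(\Gamma)\le d$.
\end{theorem}

\subsection{Terminology and known results}

We first move the vertex weights to the edges. Write $\Gamma=\bigoplus_{i=1}^r\Z/n_i\Z$ with $r$ minimum, and let $\T=\bigoplus_{i=1}^r\mathbb R/n_i\Z$. For each vertex $v$, choose $h(v)\in\T$ such that $2h(v)$ is the weight of $v$. Add $h(u)+h(v)$ to the weight of each edge $uv$, and discard the vertex weights. We denote the resulting weight of an edge, path or cycle by $w(\cdot)$.

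Cycles keep their weights. Moreover, $2w(e)\in\Gamma$ does not depend on the choices made, and the weights of two paths with the same ends differ by an element of $\Gamma$. \emph{Switching} at $v$ means adding an element of order two in $\T$ to all edges at $v$. It changes neither $2w(e)$ nor the weight of a cycle. A \emph{zero edge} is an edge of weight $0$. If there is no zero cycle, then the zero edges form a forest, however we switch.

\begin{fact}\label{fact:sub}
Let $H$ be a subgroup of $\Gamma$. If $G$ has no zero cycle, and $2w(e)\in H$ and $w(C)\in H$ for all edges $e$ and cycles $C$, then $\delta(G)<f(H)$.
\end{fact}

\begin{proof}
In a rooted spanning forest, let $p(v)$ be the weight of the path from $v$ to its root. The vertex weights $2p(v)$ and the edge weights $w(uv)-p(u)-p(v)$ lie in $H$, and give the same cycle weights.
\end{proof}

We use the following results. A graph is \emph{signed} if each edge is declared even or odd. A path or cycle is then \emph{odd} if it has an odd number of odd edges.

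\begin{reftheorem}[Penev, Thomass\'e, Trotignon \cite{PTT}]\label{thm:ptt}
If $\delta(G)\ge2t^2$, then $G$ has a $(t+1)$-connected induced subgraph $I$ such that the set $\partial I$ of vertices of $I$ with a neighbor outside $I$ has size less than $2t^2$.
\end{reftheorem}

\begin{reftheorem}[Bollob\'as, Thomason \cite{BT}]\label{thm:link}
In a $22m$-connected graph, any $m$ disjoint pairs of vertices can be joined by disjoint paths.
\end{reftheorem}

\begin{reftheorem}[Chudnovsky et al.\ \cite{CGG}]\label{thm:apaths}
For a vertex set $J$ in a signed graph, either there are $m$ disjoint odd paths with both ends in $J$, or some set of at most $2m-2$ vertices meets all such paths.
\end{reftheorem}

\begin{reftheorem}[Gupta, Kahn, Robertson \cite{GKR}]\label{thm:chords}
If $\delta(G)\ge D\ge2$, then $G$ has a cycle with at least $(D+1)(D-2)/2$ chords.
\end{reftheorem}

\begin{reftheorem}[Verstra\"ete \cite{V}]\label{thm:theta}
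Let $\Theta$ be a cycle with a chord, and let $(X,X')$ be a partition of $V(\Theta)$ into nonempty sets which is not a proper $2$-coloring. Then $\Theta$ has a path from $X$ to $X'$ of every positive length less than $|V(\Theta)|$.
\end{reftheorem}

The next fact follows by the argument of \cite{V}.

\begin{fact}\label{fact:dense}
If a bipartite graph of average degree $D\ge12$ does not have cycles of $k$ consecutive even lengths, then some set of at most $2k$ vertices spans at least $D^2/32$ edges.
\end{fact}

\begin{proof}
Take a breadth-first search tree in a densest component. Some two consecutive levels $V_i,V_{i+1}$ contain a subgraph of minimum degree at least $D/4$. By Theorem~\ref{thm:chords}, this subgraph has a cycle $C$ with a chord such that $V(C)$ spans at least $D^2/32$ edges. Let $u$ be the lowest common ancestor of $V(C)\cap V_i$, and let $X$ be the nonempty part of $V(C)\cap V_i$ descending from one child of $u$. Theorem~\ref{thm:theta} gives paths of lengths $2,4,\dots,|V(C)|-2$ from $X$ to $(V(C)\cap V_i)\sm X$. They are closed through $u$ by tree paths of equal length. Hence $|V(C)|\le2k$.
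\end{proof}

\subsection{The concept of frames}

Let $G$ have no zero cycle, and let $\cW$ be a subset of a coset of $\Gamma$ in $\T$. A \emph{frame} for $\cW$ is a tuple $(F,s,t,A)$, where $F$ is a $2$-connected subgraph of $G$, $s$ and $t$ are distinct vertices of $F$, and $A\subseteq\T$ is a nonempty set with
\[
A+w(P)\subseteq\cW\quad\text{for every $s$--$t$ path $P$ in $F$.}
\]
Its \emph{degree} is the largest minimum degree of a subgraph of $F$. By taking an end-block, we see that a graph of minimum degree $D\ge3$ has a $2$-connected subgraph $F$ for which this number is at least $D-1$.

For $g\in\Gamma$, put $\varphi(g)=|(A+g)\sm A|$. Then $\varphi(-g)=\varphi(g)$ and $\varphi(g+g')\le\varphi(g)+\varphi(g')$. The \emph{stabilizer} of $A$ is the subgroup $\{g:\varphi(g)=0\}$. Enlarging a set of path weights by leaving its stabilizer is a standard idea for complete digraphs; see \cite{CGHS,D}. The next lemma does this in arbitrary graphs. Its use of odd paths attached to a highly connected subgraph follows Thomassen \cite{T01}.

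\begin{lemma}\label{lem:frame}
There is an absolute constant $c$ with the following property. Let $(F,s,t,A)$ be a frame of degree $d\ge c$. Call a set $S$ \emph{available} if $A+S$ is the set of some frame for $\cW$ of degree at least $d-c$.
\begin{enumerate}
\item[(1)] If $H$ is a subgroup with $\Gamma/H$ cyclic and $d\ge f(H)+c$, then some available set is not contained in a coset of $H$.
\item[(2)] If $|A+S|\le|A|+T$ for all available $S$, then $F$ has a subgraph of minimum degree at least $d-c$ in which $\varphi(2w(e))\le2T$ for every edge $e$, and $\varphi(w(C))\le3T$ for every cycle $C$ of length at most $10$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:ptt} with parameter $400$ to a subgraph of $F$ of minimum degree $d$. We obtain $I$ and $\partial=\partial I$. Let $I^*$ be obtained from $I$ by deleting at most six vertices, to be specified later. Join $s$ and $t$ to $I^*$ by disjoint paths in $F$, ending at $s'$ and $t'$.

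A \emph{bridge} from $u$ to $v$ consists of distinct vertices $p,a,b,q$ and internally disjoint paths joining the pairs $up$, $pa$, $pb$, $ab$, $aq$, $bq$, $qv$. The first and last paths may be trivial. Its \emph{seed} is the path $R$ joining $a$ to $b$. A bridge contains four $u$--$v$ paths, and two differences of their weights add up to $2w(R)$.

A \emph{ring} from $u$ to $v$ consists of a cycle $C$, called its \emph{seed}, an edge $ab$ of $C$, and disjoint paths from $u$ to $a$ and from $b$ to $v$ which meet $C$ only in $a$ and $b$. The weights of its two $u$--$v$ paths differ by $w(C)-2w(ab)$.

A \emph{chain} is a subgraph $X=X_1\cup X_2$ of $I^*$, where $X_1$ is a bridge or ring from $s'$ to a vertex $m$, $X_2$ is one from $m$ to $t'$, and they share only $m$. Let $S_i$ be the set of weights of the paths in $X_i$ between its two terminals. Each $X_i$ is the union of two such paths.

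\medskip\noindent\emph{Step 1: using a chain.}
Suppose that $I^*-X-\partial$ is nonempty and that each of its vertices has at most $100$ neighbors in $X-\partial$. We show that a translate of $S_1$ or $S_2$ is available.

If $c$ is large, then $I^*-X-\partial$ has a $2$-connected subgraph $B$ containing a subgraph of minimum degree at least $d-c$. Take five disjoint paths from $B$ to $X$ in $I^*$. Two of them end on the same one of the four paths covering $X$, say on a path $P$ in $X_1$. Let $s_1,t_1$ be their ends in $B$, in the order given by $P$. We can go from $s$ to $s'$, along $P$ and then to $s_1$, through $B$ by any path to $t_1$, back to $P$ and on to $m$, through $X_2$ by any path, and finally to $t$. Thus $(B,s_1,t_1)$ carries a frame whose set is a translate of $A+S_2$.

\medskip\noindent\emph{Step 2: finding a chain.}
Let $J$ be a $300$-connected subgraph of $I^*$ with at least $100$ vertices outside $\partial$. Suppose we are given four disjoint seeds in $I^*$ of one of three kinds: edges of $J$; cycles of $J$ of length at most $10$, each with a chosen edge; or paths meeting $J$ exactly in their ends.

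Join $s'$ and $t'$ by disjoint paths to the union of $J$ and the seeds. Where necessary, continue along seeds to two distinct vertices of $J$. At least two seeds are untouched. Choose two further vertices $m$ and $v_0\notin\partial$ in $J$. By Theorem~\ref{thm:link}, at most eight paths in $J-v_0$ complete a chain with these two seeds. (Apply the theorem to distinct neighbors of the prescribed ends, after deleting the at most $24$ prescribed vertices.)

Now reroute the at most twelve nontrivial constituent paths within $I^*$, keeping their ends, so as to minimize $|V(X)\sm\partial|$. Seeds of the first two kinds are kept fixed. If $I^*$ is signed, we also keep the parity of every path; otherwise we regard all edges as even. Since the first chain avoided $v_0$, the graph $I^*-X-\partial$ is nonempty.

Suppose one of its vertices $v$ has seven neighbors $v_1,\dots,v_7\notin\partial$, in this order, on one constituent path. One of the three cycles formed by $v$ and the segments $v_1v_4$, $v_4v_7$, $v_1v_7$ is even. Replacing that segment by the path through $v$ contradicts minimality. So $v$ has at most $6\cdot12+20$ neighbors in $X-\partial$, and Step~1 applies.

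\medskip\noindent\emph{Proof of (2).}
Take $I^*=J=I$. Every difference $g$ of two elements of an available set has $\varphi(g)\le T$. By Steps 1 and 2, there are therefore no four disjoint edges with $\varphi(2w(e))>2T$. Likewise there are no four disjoint cycles $C$ of length at most $10$, each having an edge $e$ with $\varphi(w(C)-2w(e))>T$. Delete $\partial$ and at most $36$ vertices meeting all such edges and cycles.

\medskip\noindent\emph{Proof of (1).}
If $I$ has four disjoint edges with $2w(e)\notin H$, use them as seeds with $I^*=J=I$. Otherwise delete at most six vertices so that $2w(e)\in H$ throughout $I^*$. Then $C\mapsto w(C)+H$ is a homomorphism from the cycle space of $I^*$ to a group of order at most two, as $\Gamma/H$ is cyclic. So $I^*$ can be signed in such a way that the odd cycles are those with $w(C)\notin H$.

Choose such a signing with the most even edges in $I^*-\partial$. At least half of the edges at each vertex of $I^*-\partial$ are even. By Theorem~\ref{thm:ptt}, these even edges contain a $300$-connected subgraph $J$.

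If $I^*$ has four disjoint odd paths with ends in $J$, we may assume that they meet $J$ only in their ends, and we use them as seeds. In each bridge, the cycle through $a,b,q$ is odd, so neither $S_1$ nor $S_2$ lies in a coset of $H$. Otherwise, by Theorem~\ref{thm:apaths}, at most six vertices meet all such paths. Deleting them leaves a $2$-connected graph. It has no odd cycle, since an odd cycle and two disjoint paths from it to $J$ would contain an odd path with ends in $J$. Deleting $\partial$ as well, we contradict Fact~\ref{fact:sub}.
\end{proof}

\section{Proof of Theorem~\ref{thm:ind}}\label{sec:proof}

Suppose that the theorem fails. Then there is a sequence of triples $(\Gamma,d,G)$ with $k\to\infty$, where $d$ satisfies the hypotheses and $G$ has minimum degree at least $d$ and no zero cycle. Asymptotic notation refers to this sequence, and we pass to subsequences freely.

Replace $G$ by an end-block. Now $G$ is $2$-connected, and at most one vertex has degree less than $d$. If some vertex has degree at most $k$, we call it $z$.

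\subsection{Lifting the weights to the integers}

In this subsection, $\eps\in(0,1/100)$ is fixed, and ``bounded'' means bounded independently of $k$.

\begin{claim}\label{cl:lift}
There are a frame $(F,s,t,A)$ for $\Gamma\sm\{0\}$, a subgraph $F_0$ of $F$ with $\delta(F_0)\ge(1-2\eps)k-c$, a surjective homomorphism $\pi:\Gamma\to\Z_n$ whose kernel $K$ has bounded order, and bounded integers $\lambda(e)$ for $e\in E(F_0)$, such that the following hold.
\begin{enumerate}
\item[(1)] The edges of $F_0$ have boundedly many weights, $\lambda(e)$ depends only on $w(e)$, and $\pi(2w(e))=\lambda(e)$.
\item[(2)] For each cycle $C$ of $F_0$ of length at most $10$, the sum $\lambda(C)$ over its edges is even, and $\pi(w(C))=\lambda(C)/2$.
\item[(3)] The edges with $\lambda(e)=0$ form a graph of bounded degeneracy.
\item[(4)] $A$ contains a translate of $\pi^{-1}(\{0,1,\dots,m\})$, where $m\to\infty$.
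\end{enumerate}
\end{claim}

\begin{proof}
Take an edge $xy$, and delete $x$, $y$ and the possible vertex of degree less than $d$. Take an end-block of what remains, and join it to $x$ and $y$ by disjoint paths. This gives a frame for $\Gamma\sm\{0\}$ of degree at least $d-4$.

The set of such a frame has fewer than $k$ elements, so its stabilizer lies in a maximal subgroup $H$. If the degree is at least $d-k/10$, then it is at least $f(H)+c$, and Lemma~\ref{lem:frame}(1) enlarges the set at a cost of $c$ in degree. Hence some frame has $|A|\ge\sqrt k$ and degree $d-O(\sqrt k)$.

Among the frames with $|A|\ge\sqrt k$, choose $(F,s,t,A)$ to maximize $\eps|A|$ plus the degree. Its degree is at least $d-2\eps k$. Also $k-|A|\ge\sqrt k$, since otherwise we could enlarge the set to size $k$. By maximality, Lemma~\ref{lem:frame}(2) applies with $T=c/\eps$. Let $F_0$ be the subgraph it gives.

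Put $\Lambda_x=\{g\in\Gamma:\varphi(g)\le x\}$ and $\Lambda=\Lambda_{3T}$. Differences within an available set lie in $\Lambda$. So Lemma~\ref{lem:frame}(1) shows that $\Lambda$ lies in no maximal subgroup; that is, $\Lambda$ generates $\Gamma$. We next show that
\begin{equation}\label{eq:growth}
|\Lambda_x|\le32x\quad\text{for each fixed $x\ge3T$ and large $k$.}
\end{equation}
Let $A'$ be the smaller of $A$ and its complement in its coset, and let $a=|A'|\ge\sqrt k$. Since $\sum_g|A'\cap(A'+g)|=a^2$, we have $|\Lambda_{a/4}|\le4a/3<k$. Put $j=\lfloor a/(4x)\rfloor\ge a/(8x)$. The ball of radius $j$ about $0$ in the Cayley graph of $\Lambda_x$ lies in $\Lambda_{a/4}$, so there is a geodesic of length $j$ from $0$. The unit balls at every third vertex of this geodesic are disjoint. Hence $|\Lambda_x|j/3\le4a/3$, proving \eqref{eq:growth}.

We may thus write $\Lambda=\{g_1,\dots,g_b\}$ with $b$ constant. By a diagonal argument, each integer relation among the $g_i$ holds for all large $k$ or fails for all large $k$. Let $\widetilde\Gamma$ be the abelian group on these generators defined by the relations that hold. Finitely many relations suffice, so $\widetilde\Gamma$ maps onto $\Gamma$ for large $k$. The map is eventually injective on each fixed finite set. Thus $\widetilde\Gamma$ is infinite, and it has linear growth by \eqref{eq:growth}. Therefore $\widetilde\Gamma=\Z\times K$ with $K$ finite.

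The kernel of the map meets $K$ trivially, so it is generated by one element $(n,\kappa)$. Projection to $\Z$ induces $\pi:\Gamma\to\Z_n$ with kernel $K$. Let $\lambda(e)$ be the $\Z$-coordinate of the generator $2w(e)\in\Lambda$.

Since $\Gamma$ has boundedly many generators, doubling in $\T$ has a kernel of bounded size. This gives (1). The equations $2w(C)=\sum_{e\in C}2w(e)$ for short cycles belong to a finite list of relations, so they hold in $\widetilde\Gamma$. This gives (2). For (3), apply Fact~\ref{fact:sub} and Theorem~\ref{thm:diwan} to the bounded subgroup $\{g\in\Gamma:2g\in K\}$.

Finally, let $h$ be the image of $(1,0)$. The function $\varphi$ is bounded on $K\cup\{h\}$. So only boundedly many $x\in A$ fail to satisfy $x+(K\cup\{h\})\subseteq A$. For $m=\lfloor k^{1/3}\rfloor$, some $x\in A$ has none of $x,x+h,\dots,x+mh$ among these exceptions. This gives (4).
\end{proof}

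Apply Theorem~\ref{thm:ptt} to $F_0$ with parameter $\lfloor k^{1/10}\rfloor$ to obtain $I$, and put $G_1=I-\partial I$. Then $\delta(G_1)\ge(1-3\eps)k$. Join $s$ and $t$ to $I$ by disjoint paths in $F$, ending at $s'$ and $t'$.

The next claim is a weighted form of \L uczak's method of connected matchings \cite{L}. See \cite{KS} for the multicolor regularity lemma and the standard properties of regular pairs.

\begin{claim}\label{cl:lp}
Fix $b,\eta>0$, and let $k$ be large. For each $W\subseteq V(G_1)$ with $|W|\le bk$, there is $y:W\to\half\Z_{\ge0}$ such that $\sum_vy(v)\le n+\eta k$, and all but at most $\eta k^2$ edges $uv$ of $G_1[W]$ satisfy $|\lambda(uv)|\le y(u)+y(v)$.
\end{claim}

\begin{proof}
If $|W|\le\sqrt\eta\,k$, take $y=0$. Otherwise color the edges by their weights, and apply the regularity lemma with parameters $\xi\ll\rho\ll\eta,1/b$. We obtain boundedly many clusters of a common size $m$. All but $\eta k^2$ edges lie in $\xi$-regular pairs in which their color has density at least $\rho$. Let $\ell_{ij}$ be the largest $|\lambda|$ of such a color in the pair $ij$, or $0$ if there is none. By linear programming duality,
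\[
\min\Big\{\sum y_i: y_i\ge0,\ y_i+y_j\ge\ell_{ij}\Big\}
=\max\Big\{\sum\ell_{ij}x_{ij}: x_{ij}\ge0,\ \sum_jx_{ij}\le1\Big\}.
\]
Both optima are attained at half-integral points, as one sees in the bipartite double cover. Give the value $y_i$ to the vertices of cluster $i$, and $0$ to the remaining vertices. We must rule out $m\sum y_i>n+\eta k$.

Suppose this inequality holds. Split each cluster in two, and pair the halves according to $2x_{ij}$. After deleting a few vertices, we obtain disjoint monochromatic super-regular pairs $D_1,\dots,D_q$, whose colors have values $\lambda_i$ with $\sum|\lambda_i|m/2>n+\eta k$. Any two vertices of $D_i$ are joined in $D_i$ by a path of length at most $4$. If they are on opposite sides, they are joined by paths of all odd lengths from $3$ to $(1-\rho)m$. Both statements remain true after deleting boundedly many other vertices.

Choose $u_i,u_i'\notin\{s',t'\}$ on opposite sides of $D_i$. By Theorem~\ref{thm:link}, join the pairs $s'u_1,u_1'u_2,\dots,u_q't'$ by disjoint paths in $I$. For each path and each $i$ in turn, remove the segment between its first and last vertices in $D_i$. Then fill the surviving gaps by disjoint short paths in the respective pairs. The new paths meet each $D_i$ in boundedly many vertices.

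We can now choose the length of a $u_i$--$u_i'$ path independently in each $D_i$. Under $\pi$, the resulting $s$--$t$ paths have weights of the form $\text{constant}+\sum j_i\lambda_i$, with $1\le j_i\le(1-2\rho)m/2$. These integer sums span an interval of length at least $n$ with bounded gaps. By Claim~\ref{cl:lift}(4), the sets $A+w(P)$ cover $\Gamma$, a contradiction.
\end{proof}

\begin{claim}\label{cl:W}
There are a subgraph $E$ of $F_0$ with vertex set $W$ and a function $y:W\to\half\Z_{\ge0}$ such that
\[
\sum_vy(v)\le k/|K|+\eps k,\qquad 1\le|\lambda(uv)|\le y(u)+y(v)\quad\text{for every edge $uv$ of $E$.}
\]
Call a vertex \emph{good} if its degree in $E$ is at least $(1-5\eps)k$. Either at least $4k$ vertices are good, or all but $\eps k$ vertices of $W$ are good.
\end{claim}

\begin{proof}
Every subgraph of $G_1$ of minimum degree at least $\eps^2k$ contains a monochromatic bipartite subgraph of average degree $\Omega(k)$. This has no cycles of $k$ consecutive even lengths, since one of them would be a zero cycle. By Fact~\ref{fact:dense}, it contains a set of at most $2k$ vertices spanning at least $\gamma k^2$ edges, where $\gamma>0$ depends only on the sequence and $\eps$.

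There are at most $8/\gamma$ disjoint such sets. Indeed, otherwise apply Claim~\ref{cl:lp} with a small $\eta$ to the union of $\lfloor8/\gamma\rfloor+1$ of them. By Claim~\ref{cl:lift}(3), each set spans at least $\gamma k^2/2$ edges with $y(u)+y(v)\ge1$, so it contributes at least $\gamma k/4$ to $\sum y$. This contradicts $\sum y\le2k$.

Let $Z$ be the union of a maximal family of such disjoint sets, and let $Z'=V(G_1)\sm Z$. Then $|Z|=O(k)$, and $Z'$ spans at most $\eps^2k|Z'|$ edges. If $|Z'|<10k$, let $W=V(G_1)$. Otherwise let $W$ consist of $Z$ and $5k$ vertices of $Z'$ that each have at least $(1-4\eps)k$ neighbors in $Z$.

Apply Claim~\ref{cl:lp} with $\eta=\eps^2/4$. Form $E$ from $G_1[W]$ by deleting the exceptional edges and the $O(k)$ edges with $\lambda=0$. At most $\eps k$ vertices lose more than $\eps k$ edges.
\end{proof}

\subsection{The core}

For each $\eps=1/j$, choose one sufficiently large counterexample for which Claims~\ref{cl:lift} and \ref{cl:W} hold. We work with this new sequence, so that $\eps=o(1)$.

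\begin{claim}\label{cl:core}
We may assume that $\Gamma=\Z_k$, that all edge weights lie in $\half\Z/k\Z$, and that $G-z$ has disjoint vertex sets $L$ and $M$ of one of the following types.
\begin{description}
\item[Type 1.] $|L|=(1+o(1))k$ and $|M|=(\beta+o(1))k$ for a constant $0<\beta\le1$. Each vertex of either set is joined to all but $o(k)$ vertices of the other by edges of weight $\half$. If $\beta<1$, each vertex of $L$ also has at least $(1-\beta-o(1))k$ edges of weight $1$ to $L$.
\item[Type 2.] $|L|+|M|=(1+o(1))k$, $|L|\ge|M|$, and either $M=\emptyset$ or $|M|=\Omega(k)$. Each vertex of either set is joined to all but $o(k)$ vertices of its own set by edges of weight $1$, and to all but $o(k)$ vertices of the other set by edges of weight $\half$.
\end{description}
\end{claim}

\begin{proof}
Adjacency in this proof refers to $E$. By Claim~\ref{cl:lift}(2), no triangle has an odd sum of $\lambda$. Let the number of good vertices with $y=0$, divided by $k$, tend to $\beta_0\in[0,\infty]$. At most $(2+o(1))k$ vertices have $y>0$. Hence, if $\beta_0<1$, all but $o(k)$ vertices of $W$ are good.

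Suppose first that $\beta_0>0$. A good vertex with $y=0$ has $(1-o(1))k$ neighbors with $y\ge1$. So $K=0$, the set $L=\{v:y(v)=1\}$ has size $(1+o(1))k$, and only $o(k)$ other vertices have $y>0$. Let $M$ consist of $(\beta+o(1))k$ good vertices with $y=0$, where $\beta=\min(\beta_0,1)$. Almost all pairs between $L$ and $M$ are edges with $|\lambda|=1$. If $\beta<1$, each good vertex of $L$ has at least $(1-\beta-o(1))k$ neighbors in $L$, along edges with $|\lambda|\le2$.

Suppose next that $\beta_0=0$ and that two good vertices $u,v$ with $y=\half$ are adjacent. Their common neighbors have $y\ge\frac32$, by the parity of triangles. Summing $y$ over the two neighborhoods shows that $K=0$ and that both neighborhoods have size $(1+o(1))k$. It also shows that all but $o(k)$ vertices have $y=\half$ and lie in exactly one of them. The vertices with $y=\half$ in either neighborhood form an independent set. These two sets again form an almost complete bipartite graph with $|\lambda|=1$, and we put $\beta=1$.

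In the remaining case, $(1-o(1))k$ vertices have $y\ge1$. So $K=0$, $|W|=(1+o(1))k$, and almost all pairs in $W$ are edges with $|\lambda|\in\{1,2\}$.

In every case, identify $\Gamma$ with $\Z_k$ by $\pi$, and take $\T=\mathbb R/k\Z$. Keep only the edges just described, and discard $z$ and $o(k)$ other vertices so that every vertex has almost all of its stated neighbors. The resulting graph has diameter at most $3$, so cycles of length at most $7$ generate its cycle space. The values $w(e)-\lambda(e)/2$ lie in $\{0,k/2\}$ and add up to zero on these cycles. After switching, we therefore have $w(e)=\lambda(e)/2$. The edges with odd $\lambda$ form a cut. In the last case, let $L$ and $M$ be its sides, with $|L|\ge|M|$, and discard $M$ if $|M|=o(k)$.

It remains to fix the signs. Let $u,v\in L$, and let $Q\in\{L,M\}$ be a nonempty set to which $L$ is almost completely joined. The paths $uxv$ with $x\in Q$ have weights in $\{-a,0,a\}$, for one $a\in\{1,2\}$. No two of these weights add up to zero. Hence all but one of the paths have the same nonzero weight, and almost all edges from $L$ to $Q$ have the same sign.

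Negating all weights if necessary, make this sign positive for $Q=M$ in the bipartite cases, and for $Q=L$ in the last case. In the last case, the sign for $Q=M$ is then positive too, since otherwise there is a zero triangle. Discard $o(k)$ further vertices as before. Now the ends of any remaining edge inside $L$ or inside $M$ have a common neighbor along edges of weight $\half$, provided that $M\neq\emptyset$. Such an edge has even $\lambda$ and cannot have weight $-1$, so it has weight $1$.
\end{proof}

We call $L\cup M$ the \emph{core}, $L$ and $M$ its \emph{sides}, and the edges described in Claim~\ref{cl:core} \emph{standard}. Since all cycles have integer weight, the edges of $G$ of non-integer weight form a cut, with $L$ and $M$ on opposite sides.

An \emph{ear} is a path with both ends in $L$ and no other vertex in $L$. Its \emph{excess} is its weight minus $1$. In counting ends of paths, a trivial path has two ends.

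\begin{claim}\label{cl:close}
\begin{enumerate}
\item[(1)] Let $u,v$ be distinct core vertices, and let $2\le j\le(1-o(1))k$. Suppose $j$ is an integer if $u,v$ are on the same side, and half an odd integer otherwise. Then there is a $u$--$v$ path of standard edges with weight $j$, avoiding any given bounded set of other vertices. In type 1, with $u,v$ on the same side, this also holds for $j=1$.
\item[(2)] In type 1, let $\cS$ be a family of $o(k)$ disjoint paths with ends in the core, covering $o(k)$ core vertices. Let it have $e_L$ ends in $L$ and $e_M$ ends in $M$. Let $\ell$ be an integer with $\beta k/10\le\ell\le|L\sm V(\cS)|$. If $\beta=1$, assume also that $\ell+e_L/2\le|M\sm V(\cS)|+e_M/2$. Then $G$ has a cycle of weight $w(\cS)+e_L/2+\ell$.
\item[(3)] In type 2, given at most $k/100$ disjoint ears of total excess $x$ and an integer $\ell$ with $k/10\le\ell\le|L|$, there is a cycle of weight $x+\ell$.
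\end{enumerate}
\end{claim}

\begin{proof}
In type 2, any $\Omega(k)$ disjoint paths with ends on one side can be joined into a cycle by standard edges. To see this, orient the paths and apply Ghouila-Houri's theorem that a digraph of minimum semidegree at least half its order is Hamiltonian. This gives (3), using $\ell$ vertices of $L$ in all. In type 1, the same holds for $m=\Omega(k)$ paths with ends in $L$ and $m$ paths with ends in $M$: first join them in pairs by Hall's theorem.

For (2), we cover $\ell$ unused vertices of $L$ by $i$ disjoint paths of standard edges. If $\beta=1$, take $i=\ell$ trivial paths. If $\beta<1$, fix $\gamma$ with $\max(\beta/2,2\beta-1)<\gamma<\beta$. By Dirac's theorem, a graph of order $N$ and minimum degree $D$ can be covered by $\max(1,N-2D)$ disjoint paths. So fewer than $\gamma k$ paths cover $L\sm V(\cS)$. Deleting end vertices and then edges, we obtain $i=\min(\ell,\lfloor\gamma k\rfloor)$ paths on $\ell$ vertices.

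Add $i+(e_L-e_M)/2$ unused vertices of $M$ as trivial paths. Attach each path that has an end on each side to a separate path with both ends in $L$, by a standard edge at its end in $M$. The two kinds of paths are now equal in number, so we can join them into a cycle. It uses $e_L+2i$ new edges of weight $\half$ and $\ell-i$ of weight $1$.

For (1), build the path greedily when $j$ is at most a small constant times $k$. For larger $j$, use the constructions above with a fictitious edge $uv$. In type 2, include a path through as much of $M$ as is needed.
\end{proof}

By Claim~\ref{cl:close}(1), a path between core vertices with no other vertex in the core has its weight represented by a number in $(-2,o(k)]$. From now on, \emph{inequalities between weights refer to representatives of absolute value $o(k)$}, and the weight of a family of paths is the sum of these numbers.

If a vertex outside the core has at least three core neighbors, then any two of its edges to the core have a sum of size $o(k)$. We switch at this vertex so that each such edge has weight of size $o(k)$. Only $o(k)$ of them are negative, since otherwise two negative edges go to core vertices joined by paths of all weights $1,2,\dots,(1-o(1))k$.

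\begin{claim}\label{cl:out}
Every subgraph of $G-(L\cup M)$ has minimum degree $o(k)$.
\end{claim}

\begin{proof}
Otherwise, join an end-block of such a subgraph to two core vertices by disjoint paths. Let $\cW$ be the set of weights of paths between these two vertices with no other vertex in the core. Then $|\cW|=o(k)$, and we have a frame for $\cW$ of degree $\Omega(k)$. The stabilizer $H$ of the set of any frame for $\cW$ satisfies $f(H)\le2|\cW|$, and $\Gamma/H$ is cyclic. So Lemma~\ref{lem:frame}(1) enlarges the set $|\cW|$ times in succession, which is impossible.
\end{proof}

\subsection{Finding the zero cycle}

We distinguish two cases according to the type of the core.

\bigskip\noindent\textbf{Case 1.} The core is of type 1.

Put $\theta=\beta/1000$, and partition $V(G)$ as follows.
\begin{itemize}
\item $U$ consists of the vertices outside the core with at least $\theta k$ edges of weight at least $1$ to one side of the core.
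\item $M^+$ consists of the vertices not in $U$ that have at least $\theta k$ edges of weight $\half$ to $L$, and have either at least $0.6|L|$ such edges or at least $\theta k$ zero edges to $M$.
\item $L^+$ is defined in the same way with $L$ and $M$ interchanged.
\item $Y$ consists of all other vertices.
\end{itemize}
Then $L\subseteq L^+$ and $M\subseteq M^+$, and $L^+\cap M^+=\emptyset$ by parity.

An \emph{$M$-path} is a nontrivial path with ends in $M^+$ and all other vertices in $Y$. An \emph{$L$-path} is defined similarly. Any two vertices of $M^+$ are joined through the core by a path of weight $1$. Indeed, they have a common neighbor in $L$ along edges of weight $\half$, or we can use a zero edge to $M$ followed by two edges of weight $\half$. By Claim~\ref{cl:close}(1), they are also joined by such paths of weights $2,3,\dots,(1-o(1))k$. Hence
\begin{equation}\label{eq:nonneg}
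\text{every $M$-path has integer weight in $[0,o(k)]$.}
\end{equation}
When $\beta=1$, everything in this case is symmetric in $L$ and $M$.

Consider a family $\cS$ of disjoint paths with weights in $[0,o(k)]$, having $e_L$ ends in $L^+$, $e_M$ ends in $M^+$, and no other ends. Put
\[
\mu_L=w(\cS)+|L^+\sm V(\cS)|+e_L/2,\qquad
\mu_M=w(\cS)+|M^+\sm V(\cS)|+e_M/2.
\]

\begin{claim}\label{cl:mu}
Suppose that $\cS$ has $o(k)$ paths, each with at most two core vertices. Then $\mu_L<k$, or else $\beta=1$ and $\mu_M<k$.
\end{claim}

\begin{proof}
Suppose not. If $w(\cS)>\theta k$, keep a minimal subfamily of weight at least $\theta k$. The assumed inequalities still hold, so we may assume $w(\cS)\le2\theta k$.

Adding an unused vertex of $L^+\cup M^+$ as a trivial path changes neither $\mu_L$ nor $\mu_M$. Nor does extending a path by an edge of weight $\half$ from an end to an unused vertex on the opposite side of the core. Since $|L|\ge k-o(k)$, and $|M|\ge k-o(k)$ when $\beta=1$, we can perform $o(k)$ such operations so that all ends lie in the core and the inequalities hold with $L,M$ in place of $L^+,M^+$. Claim~\ref{cl:close}(2), with $\ell=k-w(\cS)-e_L/2$, gives a zero cycle.
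\end{proof}

\begin{claim}\label{cl:gain}
If $s=k-|L^+|-|U|\ge1$, then there are $s$ disjoint $M$-paths of positive weight.
\end{claim}

\begin{proof}
We have $s=o(k)$, and each vertex of $M^+\cup Y$ other than $z$ has at least $s+1$ neighbors in $M^+\cup Y$. Suppose a vertex of $Y-z$ has fewer than $0.1k$ such neighbors. It then has at least $0.89k$ neighbors in $L$. As it is in neither $U$ nor $M^+$, at least $0.88k$ of these edges are zero edges. There is at most one such vertex, since zero edges form a forest; call it $c^*$ if it exists.

Call a vertex of $M^+$ \emph{strong} if it has at least $10\theta k$ positive edges to $M^+$. Call a vertex of $Y$ \emph{strong} if it is the middle vertex of at least $5\theta k$ otherwise disjoint positive $M$-paths of length two. Any $o(k)$ strong vertices can be placed greedily on separate positive $M$-paths at the end. So we may assume that there are fewer than $s$ of them, and we delete them. Let $R$ and $Y'$ be what remains of $M^+$ and $Y$. Let $s'\ge1$ be $s$ minus the number of strong vertices, let $G'=G[R\cup Y']$, and put $N=|R|\ge(\beta-o(1))k$.

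In $G'$, all vertices but $z$ have degree at least $s'+1$, and all vertices of $Y'-z-c^*$ have degree at least $0.09k$. We need $s'$ disjoint positive $M$-paths in $G'$.

\smallskip
\emph{Suppose that $s'\ge2$.} If three or more edges at a vertex have all pairwise sums zero, then they become zero edges after switching at that vertex. By \eqref{eq:nonneg}, we may therefore switch in $Y'$ so that each vertex of $G'$ has at most $10\theta k+2$ nonzero edges to $R$. There are at most $N+|Y'|$ zero edges, and $Y'$ spans $o(k)|Y'|$ edges by Claim~\ref{cl:out}. Summing degrees over $Y'$ gives $|Y'|=O(N/k)$.

Take a maximal family of disjoint positive $M$-paths of length at most two, avoiding any three prescribed vertices of $Y'$. Suppose it has fewer than $s'$ members. Let $X$ consist of its vertices and the prescribed ones, so that $|X|\le6(s'-1)$. All edges within $R\sm X$ are zero edges. After switching again in $Y'\sm X$, each vertex of that set has at most two nonzero edges to $R\sm X$. Summing degrees over $R$, we get
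\[
(s'+1)(N-1)\le2(N+|Y'|)+2|Y'|+|X|\big(2(10\theta k+2)+|Y'|\big).
\]
Thus $(s'-1)N\le(s'-1)(121\theta k+o(N))$, contrary to the choice of $\theta$. The switchings were used only for this count, and we undo them.

\smallskip
\emph{Suppose that $s'=1$} and that every $M$-path in $G'$ has weight $0$. Then no cycle of $G'$ contains two vertices of $R$, so a $2$-connected block contains at most one. No end-block of a component has a non-cut vertex in $Y'-z-c^*$. Otherwise such vertices would induce a graph of minimum degree at least $0.09k-4$, contrary to Claim~\ref{cl:out}. Since vertices of $R-z$ have degree at least two, every end-block has $z$ or $c^*$ as a non-cut vertex.

As $N$ is large, $G'$ is therefore connected and has exactly two end-blocks, one for $z$ and one for $c^*$. The vertex $c^*$ has degree at least two. So its end-block is a triangle $c^*rx$, with $r\in R$ and cut vertex $x\notin R$. Extend $rc^*x$ to an $M$-path.

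Every vertex of $M^+$ is joined to $c^*$ through the core by paths of all weights $\half,\frac32,\dots$ up to $(1-o(1))k$. For the weight $\half$, use a common neighbor in $L$, or a zero edge to $M$, a standard edge and a zero edge to $c^*$. For larger weights, use Claim~\ref{cl:close}(1). Hence both parts of our $M$-path, on either side of $c^*$, have weight in $[\half,o(k)]$. This is a contradiction.
\end{proof}

Put $s_M=k-|L^+|-|U|$. Put $s_L=k-|M^+|-|U|$ if $\beta=1$, and $s_L=0$ otherwise. The empty family has $\mu_L=|L^+|$ and $\mu_M=|M^+|$. Adding a further disjoint path has the following effects.
\begin{itemize}
\item A positive $M$-path increases $\mu_L$ by at least $1$ and does not decrease $\mu_M$. The symmetric statement holds for $L$-paths.
\item A path through a vertex of $U$, along two edges of weight at least $1$ to the same side of the core, increases both by at least $1$. Any $o(k)$ vertices of $U$ can be given such paths greedily.
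\item A path from $L^+$ to $M^+$ through $Y$, of weight at least $\frac32$, increases both by at least $1$. We call it a \emph{link}.
\end{itemize}
If $s_L\le0$ or $s_M\le0$, then Claim~\ref{cl:gain} and $o(k)$ vertices of $U$ give a family contradicting Claim~\ref{cl:mu}. So $\beta=1$ and $s_L,s_M\ge1$. Claim~\ref{cl:gain} gives $s_L$ positive $L$-paths and $s_M$ positive $M$-paths, but the two families may meet in $Y$.

Here $L^+\cup M^+\cup U$ has only $o(k)$ vertices outside the core. Consider a vertex of $Y$ with at least $0.9k$ core neighbors. By the definitions, it has at least $0.88k$ zero edges to one side and at most $2\theta k+o(k)$ nonzero edges to the core. There is at most one such vertex for each side; call these vertices $c_L$ and $c_M$. Neither is strong. Claim~\ref{cl:out} now gives $Y\subseteq\{c_L,c_M,z\}$. In the proof of Claim~\ref{cl:gain}, we can avoid $Y$ when $s'\ge2$. So $Y$ is used only by the path for $z$, if $z$ is strong, and by the last path when $s'=1$.

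If $c_L$ exists, the last $L$-path can be chosen to be an edge or to have just one inner vertex, namely $z$ or $c_M$. To see this, use the notation of that proof with the sides interchanged, and suppose that $R$ spans no positive edge. In the forest of zero edges on $R\cup\{c_L\}$, there are at least $0.8k$ branches at $c_L$. Each contains a leaf. Most of these leaves differ from $z$ and have no nonzero edge to $c_L$, so they have a neighbor in $Y'-c_L$. Two of them have the same such neighbor. The resulting $L$-path closes a cycle with zero edges, so its weight is positive. The symmetric statement holds if $c_M$ exists.

Thus, if both $c_L$ and $c_M$ exist, every path has at most one inner vertex. Otherwise one of the two families uses no vertex of $Y$ except $z$. In either case, each path meets at most one path of the other family, and it does so in a single vertex.

The union of two such intersecting paths splits into two paths from $L^+$ to $M^+$, of total weight at least $2$. Both have non-integer weight, so one is a link. Replace each intersecting pair by such a link, and add the paths for $U$. Then $\mu_L,\mu_M\ge k$, contradicting Claim~\ref{cl:mu}.

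\bigskip\noindent\textbf{Case 2.} The core is of type 2.

By Case 1, we may assume that no subsequence has a core of type 1.

\begin{claim}\label{cl:small}
$|V(G)|=(1+o(1))k$.
\end{claim}

\begin{proof}
Fix a small $\tau>0$. Suppose that $\tau k$ vertices outside the core each have $\tau k$ edges of weight at least $1$ to the same side. Greedily choose disjoint paths of length two through these vertices, along such edges, until the sum of their weights minus their number reaches $\tau k/3$. If the side is $L$, they are ears, and we add an ear through all of $M$ when $M\ne\emptyset$. If the side is $M$, join them with the rest of $M$ into one ear. The total excess is $|M|+\tau k/3+o(k)$, and Claim~\ref{cl:close}(3) gives a zero cycle. So all but $o(k)$ vertices outside the core have only $o(k)$ edges of weight at least $1$ to the core.

Suppose that $\Omega(k)$ vertices lie outside the core. By Claim~\ref{cl:out}, and since zero edges form a forest, almost all of them are joined to all but $o(k)$ core vertices by edges of weight $\half$. Parity forces $M=\emptyset$. Taking $\beta k$ of these vertices for a small $\beta>0$, and discarding $o(k)$ vertices of $L$, we obtain a core of type 1. This is a contradiction.
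\end{proof}

Every vertex other than $z$ now has only $o(k)$ non-neighbors. Let $U$ consist of the vertices outside $L\cup\{z\}$ with at least $k/100$ edges of weight at least $1$ to $L$. Each other vertex outside $L\cup\{z\}$ has at least $0.9|L|$ edges to $L$ of weight $\half$, or at least $0.9|L|$ zero edges to $L$. Let $R$ be the set of vertices of the first kind. There is at most one of the second kind; call it $c^*$. Let $S$ consist of those of $c^*$ and $z$ that exist. Note that $M\subseteq R$ and $|U|+|R\sm M|=o(k)$.

Closing paths through $L$, as in Case 1, shows two things. Every path between vertices of $R$ with all inner vertices in $S$ has integer weight in $[0,o(k)]$. Every edge from $c^*$ to $R$ has weight in $[\half,o(k)]$. In particular, a path through $S$ is positive if it is of the form $rc^*r'$, or if its ends are also joined by a path of zero edges in $R$.

Put $s=k-|L|-|U|$.

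\begin{claim}\label{cl:forest}
$G[R\cup S]$ has $o(k)$ disjoint paths with ends in $R$ whose total weight is at least $s$.
\end{claim}

\begin{proof}
Cover $R$ by disjoint paths of positive edges, with the number $m$ of edges as large as possible. Let $T$ contain one end of each path. No positive edge joins ends of different paths. So $G[T]$ is a forest of zero edges, and $|T|=o(k)$ because $M$ is almost complete.

We may assume that $s'=s-m\ge1$. As $|R\sm T|=m$, each vertex of $T\cup\{c^*\}$ has at least $s'+1$ neighbors in $T\cup S$. Also $|V(G)|=k-s'+|T|+|S|$. This is at least $k+2$, and at least $k+3$ if $z$ exists. Hence $|T|\ge s'+1$. A vertex of degree at most one in $G[T]$ shows that $s'\le|S|\le2$. It suffices to join our paths by $s'$ positive paths through $S$.

Suppose that $s'=1$. We are done if $c^*$ has two neighbors in $T$. So $c^*$, if it exists, has at most one, and is adjacent to $z$. An isolated vertex of $G[T]$ is adjacent to both $c^*$ and $z$, so there is at most one. Hence $G[T]$ has a nontrivial component. Two of its leaves each have a neighbor in $S$, and are therefore joined through $S$ by a positive path.

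Suppose that $s'=2$, so that $S=\{c^*,z\}$ and $|T|\ge3$. Then $G[T]$ has no isolated vertex, and each leaf is adjacent to $c^*$, to $z$ and to all of $R\sm T$. If there are two components, join two leaves of one through $z$ and two leaves of another through $c^*$.

So let $G[T]$ be a tree, with leaves $t$ and $t'$. The path of any other vertex $u\in T$ is trivial. Otherwise its other end would have zero edges to both $t$ and $t'$, giving a zero cycle. If such a vertex $u$ is adjacent to both $c^*$ and $z$, we use $tzuc^*t'$. We may therefore assume that $G[T]$ is a path $tu\cdots t'$. The vertex $u$ is adjacent to one vertex $q$ of $S$; let $q'$ be the other.

If the path of $t$ is trivial, we use $uqtq't'$. Otherwise its other end $t^*$ has a zero edge to $t'$. Then $t^*$ is not adjacent to $u$, as this would give a zero cycle. Replacing $t$ by $t^*$ in $T$ makes $u$ a leaf. So $u$ is adjacent to both $c^*$ and $z$ after all, and we are done.
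\end{proof}

Give the vertices of $U$ disjoint ears of length two and positive excess. List these ears, followed by the edges within $R$ and the passages through $S$ in order along the paths of Claim~\ref{cl:forest}. Count each ear with its excess and each other item with its weight. Every item counts $o(k)$, and the total is at least $k-|L|$.

Take the shortest initial part of the list whose total $x$ is at least $k-|L|$. Turn each of its paths in $R\cup S$ into an ear, using two edges of weight $\half$ to unused vertices of $L$. We have $o(k)$ disjoint ears of total excess $x$, where $|L|-o(k)\le k-x\le|L|$. Claim~\ref{cl:close}(3), with $\ell=k-x$, gives a zero cycle. This contradiction proves Theorem~\ref{thm:ind}. \qed

\bigskip
It remains to deduce the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $k_0\ge10$. We show by induction that
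\[
f(\Gamma)\le\max\{k+1,\,2k_0\sqrt k\}.
\]
For $k<k_0$, this follows from $f(\Gamma)\le2k$. For $k\ge k_0$, every proper subgroup $H$ has order at most $k/2$. Hence
\[
1.2f(H)+1\le\max\{0.6k+2.2,\ 1.7k_0\sqrt k+1\}\le\max\{k+1,\,2k_0\sqrt k\},
\]
and Theorem~\ref{thm:ind} applies. We can therefore take $k_1=4k_0^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Theorem~\ref{thm:main}, a graph with no zero cycle is $k$-degenerate, so it has at most $kn-\binom{k+1}{2}$ edges. The join of $K_{k-1}$ and a tree of order $n-k+1$, weighted as in the introduction, attains this bound.
\end{proof}

\end{document}
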